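\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\I}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{On the Namioka property of separable Rosenthal compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every separable Rosenthal compactum $K$ has the Namioka property. In fact, $C(K)$ with the pointwise topology has a countable cover by sets of small local norm-diameter, so the norm and the pointwise topology have the same Borel sets.
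\end{abstract}

\maketitle

\section{Introduction}

All compact spaces below are Hausdorff. For a compact space $K$ we write $C(K)$ for the Banach space of continuous real functions on $K$ with the supremum norm, $\tau_p$ for the topology of pointwise convergence, and $C_p(K)$ for $(C(K),\tau_p)$. A \emph{Rosenthal compactum} is a compact space homeomorphic to a set of Baire class $1$ functions on a Polish space, with the pointwise topology. Ideals on countable sets are always proper and contain the finite sets.

We are interested in how far the pointwise topology of $C(K)$ determines the norm topology. Two classical properties make this precise:
\begin{itemize}
\item $K$ has the \emph{Namioka property} if for every Baire space $X$ and every separately continuous $h:X\times K\to\R$ there is a dense $G_\delta$ set $G\subseteq X$ such that $h$ is jointly continuous at each point of $G\times K$ (cf. \cite{Namioka});
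\item $C_p(K)$ has a \emph{countable cover by sets of small local norm-diameter}, briefly is \emph{SLD}, if for every $\eps>0$ it is a countable union of sets $A$ such that each point of $A$ has a relative $\tau_p$-neighbourhood in $A$ of norm-diameter at most $\eps$ (see \cite{JNR}).
\end{itemize}
The second property implies the first. The Namioka property holds for all Valdivia compacta, in particular for all Eberlein and Corson compacta \cite{DG}, but not for all compact spaces \cite{Talagrand}. S. Todor\v{c}evi\'c \cite{Todorcevic} showed that it can fail even for a Rosenthal compactum. His example is not separable, which leaves the following problem.

\begin{question}
\label{Q}
Does every separable Rosenthal compactum $K$ have the Namioka property? Is $C_p(K)$ even SLD?
\end{question}

Positive answers have been obtained under additional assumptions. A. Bouziad \cite{Bouziad} proved the Namioka property for the Helly space. I. Kortezov \cite{Kortezov} obtained the $\sigma$-fragmentability of $C_p(K)$, a property intermediate between the two above, for compact sets of functions with countably many discontinuities. For separable compacta of this kind, R. Haydon, A. Molt\'o and J. Orihuela \cite{HMO} constructed an equivalent $\tau_p$-lower semicontinuous locally uniformly rotund (LUR) norm on $C(K)$, which gives SLD. Other results of this type, again for special classes of compacta, can be found in \cite{MMOT} and \cite{Manev}. We answer both parts of Question \ref{Q} affirmatively, with no restriction on the functions that form $K$.

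The separable case was singled out in \cite{HMO}, where it is conjectured that $C(K)$ is then always LUR renormable. Question \ref{Q} is not a special case of that conjecture. An LUR norm which need not be $\tau_p$-lower semicontinuous gives small \emph{weak} neighbourhoods, and these are defined by measures on $K$. For separately continuous functions one needs neighbourhoods defined by finitely many \emph{points} of $K$.

Our method has a parallel in the theory of ideals on countable sets. In his solution of a problem of M. Hru\v{s}\'ak, A. Kwela \cite{Kwela} measured the speed of a convergent sequence by the set of annuli around its limit that it visits. The sequence converges $\I$-quickly if this set belongs to the ideal $\I$. He then used a recursion through nested somewhere dense sets to decide countably many prescribed sets on a sequence visiting almost all annuli. We state our argument in terms modelled on his definition. A similar recursion, run with sets that violate SLD in place of somewhere dense sets, turns a counterexample to Question \ref{Q} into a point, a system of annuli around it, and a family of functions. This family detects every annulus, but its jumps are confined to sets from some ideal. We have no control over that ideal. The main new step is a transfinite Ramsey-type argument showing that, whatever the ideal is, such a family contains a sequence with no pointwise convergent subsequence.

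Section 2 collects the tools and adapts the notion of quick convergence to families of functions. Question \ref{Q} is answered in Section 3, and Section 4 contains a few comments.

\section{Preliminaries}

We will use the following three known results.
\begin{itemize}
\item[(F1)] Every Rosenthal compactum is sequentially compact (\cite{Rosenthal}, see also \cite{BFT}).
\item[(F2)] If $K$ is a separable Rosenthal compactum and $D\subseteq K$ is countable and dense, then $\{f|D:\ f\in C(K)\}$ is an analytic subset of $\R^D$ (\cite[Theorem 4]{Godefroy}).
\item[(F3)] (A case of the Graham--Rothschild theorem \cite{GR}.) For all $l,r\geq1$ there is $L$ with the following property. Suppose that the words in $\{0,1,*\}^L$ containing $*$ are coloured with $r$ colours. Then there is a word $W$ of length $L$ over $\{0,1,v_0,\ldots,v_l\}$ such that all variables $v_j$ occur in $W$, their first occurrences are in increasing order, and all words obtained by substituting $0$, $1$ or $*$ for each variable, using $*$ at least once, have the same colour.
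\end{itemize}

Call $A\subseteq C(K)$ \emph{$\eps$-isolated} if each $f\in A$ has a $\tau_p$-open neighbourhood $W_f$ such that $\|g-f\|\leq\eps$ for all $g\in W_f\cap A$. Thus $C_p(K)$ is SLD if and only if, for every $\eps>0$, it is a countable union of $\eps$-isolated sets. The next fact is well known (cf. \cite{JNR}), and we include its short proof.

\begin{proposition}
\label{consequences}
If $C_p(K)$ is SLD, then $K$ has the Namioka property and every norm-open subset of $C(K)$ is a countable union of sets of the form $F\cap U$, where $F$ is $\tau_p$-closed and $U$ is $\tau_p$-open.
\end{proposition}

\begin{proof}
Closed balls are $\tau_p$-closed. Hence, if $A$ is $\eps$-isolated, $\overline{A}$ is its $\tau_p$-closure and $f\in A$, then $W_f\cap\overline{A}$ lies in the closed ball $B(f,\eps)$.

Let $X$ be a Baire space and $h:X\times K\to\R$ be separately continuous. Then $H(x)=h(x,\cdot)$ defines a continuous map $H:X\to C_p(K)$. Fix $\eps>0$ and a nonempty open $U\subseteq X$. There is an $\eps$-isolated $A$ such that $H^{-1}[A]$ is dense in some nonempty open $V\subseteq U$. Take $x\in V$ with $f=H(x)\in A$. Then $H$ maps the nonempty open set $V\cap H^{-1}[W_f]$ into $W_f\cap\overline{A}\subseteq B(f,\eps)$. So the open sets whose images have diameter at most $2\eps$ have dense union. It follows that $H$ is norm-continuous at each point of a dense $G_\delta$ set $G$, and $h$ is jointly continuous at each point of $G\times K$.

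Now fix, for each $n\geq1$, a countable cover of $C(K)$ by $\frac1n$-isolated sets. A norm-open set $O$ is the union of the sets
$$\overline{A}\cap\bigcup\left\{W_f:\ f\in A,\ B\left(f,\tfrac1n\right)\subseteq O\right\},$$
taken over all $n$ and all members $A$ of the $n$th cover.
\end{proof}

Next we describe the annuli. Given a sequence $(m_i)_{i\in\omega}$ of positive integers, put
$$\Omega=\prod_{i\in\omega}\{0,1,\ldots,m_i\},\qquad \Lambda=\{(i,k):\ i\in\omega,\ 1\leq k\leq m_i\}.$$
A \emph{cylinder of length $n$} is a subset of $\Omega$ obtained by prescribing the first $n$ coordinates. We denote by $\zero$ the zero sequence and by $B_i$ the cylinder of length $i$ containing $\zero$. For $(i,k)\in\Lambda$ let $s_{i,k}:\Omega\to\Omega$ replace the $i$th coordinate by $k$. This map sends clopen sets to clopen sets, and each cylinder into a cylinder of the same length. The annulus $B_i\setminus B_{i+1}$ is the disjoint union of the \emph{sectors} $s_{i,k}[B_{i+1}]$, $1\leq k\leq m_i$, each of which is a copy of the ball $B_{i+1}$. For $\varphi\in C(\Omega)$ and $x\in B_{i+1}$ we record the sectors in which $\varphi$ jumps:
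$$J_i(\varphi,x)=\left\{k\in\{1,\ldots,m_i\}:\ |\varphi(s_{i,k}(x))-\varphi(x)|>\tfrac{1}{i+1}\right\}.$$
The first of the following definitions is modelled on \cite[Definition 2.1]{Kwela}.

\begin{definition}
Let $\I$ be an ideal on $\Lambda$. A nonempty family $\Phi\subseteq C(\Omega)$ is \emph{$\I$-quick} if
$$\{(i,k)\in\Lambda:\ k\in J_i(\varphi_i,x_i)\}\in\I$$
whenever $\varphi_i\in\Phi$ and $x_i\in B_{i+1}$ for all $i\in\omega$.
\end{definition}

\begin{definition}
Let $\eps>0$. A family $\Phi\subseteq C(\Omega)$ \emph{$\eps$-detects the annuli} if for each $(i,k)\in\Lambda$ there is $\varphi\in\Phi$ with $|\varphi(s_{i,k}(\zero))-\varphi(\zero)|\geq\eps$.
\end{definition}

For example, the characteristic functions of the sectors $1$-detect the annuli and converge pointwise to zero, but they are not $\I$-quick for any $\I$. The characteristic functions of the sets $\{x:\ x(i)=k\}$, $(i,k)\in\Lambda$, also $1$-detect the annuli. If $m_i\to\infty$, they are $\I$-quick for a suitable $\I$, since each $J_i(\varphi,x)$ has at most one element. However, they include a sequence with no pointwise convergent subsequence. We will see that this cannot be avoided.

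\begin{proposition}
\label{windows}
For a nonempty $\Phi\subseteq C(\Omega)$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Phi$ is $\I$-quick for some ideal $\I$ on $\Lambda$;
\item[(b)] for every $N\geq1$ there are infinitely many $i$ such that $\{1,\ldots,m_i\}$ cannot be covered by $N$ sets of the form $J_i(\varphi,x)$, where $\varphi\in\Phi$ and $x\in B_{i+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
If (b) fails for $N$, choose such a cover for every large $i$. This gives $N$ sets as in the definition of an $\I$-quick family whose union is cofinite in $\Lambda$, so (a) fails. If (b) holds, every finite union of the sets from that definition has infinite complement. Hence these sets, together with the finite ones, generate an ideal.
\end{proof}

\section{The solution}

We first extract a quick family from a failure of SLD. The recursion below resembles that of \cite[Lemma 3.2]{Kwela}.

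\begin{lemma}
\label{extraction}
Let $D$ be a countable dense subset of a compact space $K$ such that $\{f|D:\ f\in C(K)\}$ is analytic in $\R^D$. Suppose that $\eps>0$ and $C(K)$ is not a countable union of $\eps$-isolated sets. Then there are a sequence $(m_i)$ and a map $Y:\Omega\to C(K)$ such that the functions
$$\varphi_d(x)=Y(x)(d),\qquad d\in D,$$
are continuous on $\Omega$ and form a family which $\eps$-detects the annuli and is $\I$-quick for some ideal $\I$.
\end{lemma}

\begin{proof}
Fix a continuous map $\theta$ from $\omega^\omega$ onto $\{f|D:\ f\in C(K)\}$. For each $f\in C(K)$ choose $c(f)\in\omega^\omega$ with $\theta(c(f))=f|D$. Call a subset of $C(K)$ \emph{large} if it cannot be covered by countably many $\eps$-isolated sets. If a large set is divided into countably many pieces, one of them is large.

We will define large sets $C(K)=A_0\supseteq A_1\supseteq\ldots$, positive integers $m_i$, points $d_{i,k}\in D$ for $1\leq k\leq m_i$, families $\Sigma_i$ of subsets of $\{1,\ldots,m_i\}$, and maps $g_{i,k}:A_{i+1}\to A_i$ for $0\leq k\leq m_i$, where $g_{i,0}$ is the inclusion. For $u\in\prod_{i<n}\{0,\ldots,m_i\}$ write
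$$G_u=g_{0,u(0)}\circ\ldots\circ g_{n-1,u(n-1)}:A_n\to A_0.$$
We require that:
\begin{itemize}
\item[(a)] $|g_{i,k}(f)(d_{i,k})-f(d_{i,k})|>\eps$ for all $f\in A_{i+1}$ and $1\leq k\leq m_i$;
\item[(b)] any $i+1$ members of $\Sigma_i$ (not necessarily distinct) have a common element, and for all $f\in A_{i+1}$ and $p\in K$,
$$\left\{k\geq1:\ |g_{i,k}(f)(p)-f(p)|<\tfrac{1}{i+1}\right\}\in\Sigma_i;$$
\item[(c)] if $u$ has length $n$, then $c(G_u(f))|n$ is the same sequence $t_u$ for all $f\in A_n$.
\end{itemize}

Suppose that $A_i$ has been defined. Let $A'$ consist of those $f\in A_i$ which lie in the $\tau_p$-closure of $C_f=\{g\in A_i:\ \|g-f\|>\eps\}$. The set $A_i\setminus A'$ is $\eps$-isolated, so $A'$ is large. Fix $f\in A'$. The open sets
$$\left\{(p_0,\ldots,p_i)\in K^{i+1}:\ |g(p_j)-f(p_j)|<\tfrac{1}{i+1}\text{ for all }j\leq i\right\},\qquad g\in C_f,$$
cover $K^{i+1}$. Let $g_1,\ldots,g_m\in C_f$ give a finite subcover, and put $g_0=f$. Then any $i+1$ members of the family
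$$\Sigma=\left\{\left\{k\geq1:\ |g_k(p)-f(p)|<\tfrac{1}{i+1}\right\}:\ p\in K\right\}$$
have a common element. Choose $d_1,\ldots,d_m\in D$ with $|g_k(d_k)-f(d_k)|>\eps$.

Attach to $f$ the number $m$, the points $d_k$, the family $\Sigma$, and the sequences $c(G_u(g_k))|(i+1)$ for all $u$ of length $i$ and all $0\leq k\leq m$. There are only countably many possibilities for these data, so they are constant on a large set $A_{i+1}\subseteq A'$. This determines $m_i$, $d_{i,k}$ and $\Sigma_i$. For $f\in A_{i+1}$ we let $g_{i,k}(f)$ be the function $g_k$ chosen for $f$. This completes the recursion.

Since $G_{u^\frown k}=G_u\circ g_{n,k}$ for $u$ of length $n$, condition (c) shows that $t_{u^\frown k}$ extends $t_u$. Hence $t_x=\bigcup_n t_{x|n}$ defines a continuous map from $\Omega$ to $\omega^\omega$. Let $Y(x)$ be the member of $C(K)$ with $Y(x)|D=\theta(t_x)$. Then every $\varphi_d$ is continuous. Pick $f_n\in A_n$ for each $n$. By (c) we have $c(G_{x|n}(f_n))\to t_x$, so
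$$\varphi_d(x)=\lim_n G_{x|n}(f_n)(d)\qquad\text{for all }x\in\Omega,\ d\in D.$$

Fix $i\in\omega$ and $x\in B_{i+1}$. For $n>i$ put $h_n=G_{x|n}(f_n)$. The first $i+1$ maps in this composition are inclusions. Therefore $h_n\in A_{i+1}$ and $G_{s_{i,k}(x)|n}(f_n)=g_{i,k}(h_n)$, which gives
$$\varphi_d(s_{i,k}(x))-\varphi_d(x)=\lim_n\big(g_{i,k}(h_n)(d)-h_n(d)\big).$$
Taking $x=\zero$ and $d=d_{i,k}$, we see from (a) that the family $\eps$-detects the annuli. For arbitrary $x\in B_{i+1}$ and $d\in D$, the set in (b) corresponding to $f=h_n$ and $p=d$ equals one fixed $\sigma\in\Sigma_i$ for infinitely many $n$. This $\sigma$ is disjoint from $J_i(\varphi_d,x)$. By (b), no $i+1$ sets of the form $J_i(\varphi_d,x)$ cover $\{1,\ldots,m_i\}$, and Proposition \ref{windows} applies.
\end{proof}

Until the end of Lemma \ref{divergent} we fix $(m_i)$ and a nonempty $\Phi\subseteq C(\Omega)$. We need an ordinal index measuring for how long members of $\Phi$ can split several sets simultaneously. Indices of this kind go back to J. Bourgain \cite{Bourgain}, and a boundedness argument for a different index is used in \cite{HMO}. The special role of the ordinals $\omega^\gamma$ is familiar from \cite{KL}. We will have to follow colours along the splittings, so our sets carry tags.

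A \emph{triple} is $(\varphi,F^0,F^1)$, where $\varphi\in\Phi$ and $F^0,F^1$ are nonempty clopen subsets of $\Omega$. A set of triples is \emph{hereditary} if it is closed under replacing $F^0$ and $F^1$ by nonempty clopen subsets.

Let $T$ be a finite nonempty set. A \emph{$T$-family} is a finite nonempty set of pairs $(E,t)$, where $E\subseteq\Omega$ is nonempty and clopen and $t\in T$. We say that $\fF$ \emph{refines} $\fE$ if for each $(E,t)\in\fE$ there is $(F,t)\in\fF$ with $F\subseteq E$. A class $\cT$ of $T$-families is \emph{monotone} if it contains every $T$-family that is refined by one of its members. In particular, a monotone class is closed under nonempty subfamilies.

A \emph{rule} $\kappa$ assigns a hereditary set of triples to each $t\in T$. We say that $\fF$ \emph{$\kappa$-splits} $\fE$ if there is a single $\varphi\in\Phi$ such that for each $(E,t)\in\fE$ there are $(F^0,t),(F^1,t)\in\fF$ with
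$$F^0\cup F^1\subseteq E\quad\text{and}\quad(\varphi,F^0,F^1)\in\kappa(t).$$
For a monotone class $\cT$ let $\Delta_\kappa\cT$ be the class of $T$-families that are $\kappa$-split by a member of $\cT$. Put $\Delta^0_\kappa\cT=\cT$ and $\Delta_\kappa^{\alpha+1}\cT=\Delta_\kappa\Delta_\kappa^\alpha\cT$, and take intersections at limit ordinals.

If $T$ is a singleton, we omit the tags, speak of \emph{plain} families, and identify a rule with a hereditary set $\cS$. The class of all plain families is denoted by $\cA$. We will use the following three observations.
\begin{itemize}
\item[(D1)] The classes $\Delta^\alpha_\kappa\cT$ are monotone. They decrease with $\alpha$, and they increase with $\cT$ and with the sets $\kappa(t)$. Moreover, $\Delta^\alpha_\kappa\Delta^\beta_\kappa\cT=\Delta^{\beta+\alpha}_\kappa\cT$.
\item[(D2)] For a map $\pi:T'\to T$ and a $T'$-family $\fE$ put $\pi\fE=\{(E,\pi(t)):\ (E,t)\in\fE\}$. Let $\pi^*\cT=\{\fE:\ \pi\fE\in\cT\}$. Then $\pi^*\cT$ is monotone and
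$$\Delta^\alpha_{\kappa\circ\pi}\pi^*\cT=\pi^*\Delta^\alpha_\kappa\cT.$$
\item[(D3)] For finite $n$, a plain family $\fE$ belongs to $\Delta^n_\cS\cT$ if and only if there are $\varphi_0,\ldots,\varphi_{n-1}\in\Phi$ and sets $E_w$, for $E\in\fE$ and $w\in2^{\leq n}$, such that $E_\emptyset=E$,
$$E_{w0}\cup E_{w1}\subseteq E_w\quad\text{and}\quad(\varphi_{|w|},E_{w0},E_{w1})\in\cS\qquad\text{for }|w|<n,$$
and $\{E_w:\ E\in\fE,\ |w|=n\}\in\cT$.
\end{itemize}
Items (D1) and (D3) follow from the definitions, because a family that splits $\fE$ also refines it and splits every family refined by $\fE$. In (D2) it suffices to consider $\alpha=1$. If $\fF$ splits $\fE$, then $\pi\fF$ splits $\pi\fE$. Conversely, if $\fF\in\cT$ splits $\pi\fE$, then $\{(F,t):\ (F,\pi(t))\in\fF\}$ splits $\fE$ and belongs to $\pi^*\cT$.

Now let $Q$ be a finite nonempty set of colours. Let $\cS_q$, $q\in Q$, be hereditary sets of triples, and put $\cS=\bigcup_{q\in Q}\cS_q$. With a monotone class $\cT$ of $T$-families we associate further monotone classes:
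\begin{itemize}
\item $\cT^\flat$ is the class of plain families $\fE$ for which there is $\tau:\fE\to T$ such that $\{(E,\tau(E)):\ E\in\fE\}\in\cT$;
\item $\cT[\beta]$ is the class $\Delta^\beta_\kappa\pi^*\cT$ of $(Q\times T)$-families, where $\kappa(q,t)=\cS_q$ and $\pi(q,t)=t$.
\end{itemize}
It is convenient to use the members of a plain family $\fE$ as tags. Put $\widehat\fE=\{(E,E):\ E\in\fE\}$, and for $q:\fE\to Q$ write $\Delta_q$ for the operator given by the rule $E\mapsto\cS_{q(E)}$. By (D2), the family $\fE$ belongs to $(\cT[\beta_1]\ldots[\beta_n])^\flat$ if and only if there are $q_1,\ldots,q_n:\fE\to Q$ and $\tau:\fE\to T$ such that
\begin{equation}
\label{roots}
\widehat\fE\in\Delta^{\beta_n}_{q_n}\ldots\Delta^{\beta_1}_{q_1}\tau^*\cT.
\end{equation}
The next lemma says that, for splittings of length $\omega^\gamma$, one colour and one final tag suffice below each member of $\fE$.

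\begin{lemma}
\label{ramsey}
If $\beta=\omega^\gamma$ with $1\leq\gamma<\omega_1$, then $\Delta^\beta_\cS(\cT^\flat)\subseteq\cT[\beta]^\flat$ for every $T$ and every monotone class $\cT$ of $T$-families.
\end{lemma}

\begin{proof}
We argue by induction on $\gamma$. Let $\fE\in\Delta^\beta_\cS(\cT^\flat)$. There are only finitely many pairs of maps $q:\fE\to Q$ and $\tau:\fE\to T$, and the classes $\Delta^\xi_q\tau^*\cT$ decrease with $\xi$. So it is enough to find, for arbitrarily large $\xi<\beta$, a pair $q,\tau$ with $\widehat\fE\in\Delta^\xi_q\tau^*\cT$. For limit $\gamma$ this is given by the inductive hypothesis.

Let $\gamma=1$ and $l\geq1$. Take $L$ given by (F3) for $l$ and $r=(|Q||T|)^{|\fE|}$. Apply (D3) with $n=L$ to get functions $\varphi_j$ and sets $E_w$. For $|w|<L$ choose $q(E,w)\in Q$ with $(\varphi_{|w|},E_{w0},E_{w1})\in\cS_{q(E,w)}$. For $|w|=L$ choose $t(E,w)\in T$ so that
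$$\{(E_w,t(E,w)):\ E\in\fE,\ |w|=L\}\in\cT.$$
For a word $z\in\{0,1,*\}^L$ containing $*$, let $z^-$ be its part before the first $*$, and let $z^0$ result from replacing every $*$ by $0$. Colour $z$ by $\big(q(E,z^-),t(E,z^0)\big)_{E\in\fE}$. Let $W$ be as in (F3), and denote the common colour by $(q(E),\tau(E))_{E\in\fE}$.

Let $p_j$ be the number of letters of $W$ preceding the first occurrence of $v_j$. For $j\leq l$ and $a\in2^j$, let $w_a\in2^{p_j}$ be obtained from these letters by substituting $a$ for $v_0,\ldots,v_{j-1}$. If $j<l$ and $e\in\{0,1\}$, then $w_{ae}$ extends $w_ae$. Substituting in $W$ the entries of $a$, then $*$ for $v_j$, and $0$ for the remaining variables, we get a word $z$ with $z^-=w_a$. Hence $q(E,w_a)=q(E)$, and $w_a$ has an extension $w\in2^L$ with $t(E,w)=\tau(E)$. Put
$$\fF_j=\{(E_{w_a},E):\ E\in\fE,\ a\in2^j\}\qquad\text{for }j\leq l.$$
Then $\fF_0$ refines $\widehat\fE$, and $\fF_l\in\tau^*\cT$ by monotonicity. Since the sets $\cS_{q(E)}$ are hereditary, $\varphi_{p_j}$ witnesses that $\fF_{j+1}$ splits $\fF_j$ according to the rule $E\mapsto\cS_{q(E)}$. Thus $\widehat\fE\in\Delta^l_q\tau^*\cT$.

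Finally, let $\gamma=\delta+1$ with $\delta\geq1$, and put $\zeta=\omega^\delta$. Fix $l\geq1$ and let $n=l\,|Q|^{|\fE|}$. We have $\fE\in\Delta_\cS^{\zeta\cdot n}(\cT^\flat)$. Applying the inductive hypothesis $n$ times, to $\cT$, $\cT[\zeta]$, $\cT[\zeta][\zeta]$ and so on, we obtain $\fE\in(\cT[\zeta]\ldots[\zeta])^\flat$. So \eqref{roots} holds with $\beta_1=\ldots=\beta_n=\zeta$ for some $q_1,\ldots,q_n$ and $\tau$. Some map $q$ occurs at least $l$ times among $q_1,\ldots,q_n$. By (D1), deleting operators in \eqref{roots} can only enlarge the class. Therefore $\widehat\fE\in\Delta_q^{\zeta\cdot l}\tau^*\cT$, and the ordinals $\zeta\cdot l$ are cofinal in $\beta$.
\end{proof}

For other ordinals one colour is not enough, but the number of colours needed depends only on the ordinal.

\begin{lemma}
\label{degree}
For every $\alpha<\omega_1$ there is an integer $N(\alpha)\geq1$ with the following property. Suppose that $Q$ is finite and nonempty, the sets $\cS_q$, $q\in Q$, are hereditary, $\cS=\bigcup_{q\in Q}\cS_q$ and $\{E\}\in\Delta^\alpha_\cS\cA$. Then there is $Q'\subseteq Q$ with $|Q'|\leq N(\alpha)$ such that $\{E\}\in\Delta^\alpha_{\cS'}\cA$, where $\cS'=\bigcup_{q\in Q'}\cS_q$.
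\end{lemma}

\begin{proof}
Write $\alpha=\beta_1+\ldots+\beta_k+n$, where $k,n\in\omega$ and each $\beta_j$ is of the form $\omega^\gamma$ with $\gamma\geq1$. Put $N(\alpha)=(k+1)2^n$. By (D1) and (D3) there are sets $E_w$, $w\in2^{\leq n}$, obtained from $E$ by means of at most $2^n-1$ triples from $\cS$, such that
$$\fE=\{E_w:\ |w|=n\}\in\Delta_\cS^{\beta_k}\ldots\Delta_\cS^{\beta_1}\cA.$$
Since $\cA^\flat=\cA$, we may apply Lemma \ref{ramsey} $k$ times. We get maps $q_1,\ldots,q_k:\fE\to Q$ for which \eqref{roots} holds, with $k$ operators and $\cT=\cA$. Let $Q'$ consist of all values of these maps and of one colour of each of the triples above. Then $|Q'|\leq k2^n+2^n-1$. Enlarge all rules in \eqref{roots} to the constant rule $\cS'$ and forget the tags, using (D1) and (D2). This gives $\fE\in\Delta_{\cS'}^{\beta_1+\ldots+\beta_k}\cA$. By (D3), $\{E\}\in\Delta^\alpha_{\cS'}\cA$.
\end{proof}

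For $\eta>0$, $\nu:\Phi\to\omega$ and $j\in\omega$, let $\cS(\eta,\nu,j)$ be the set of triples $(\varphi,F^0,F^1)$ such that:
\begin{itemize}
\item $F^0\cup F^1\subseteq B_j$;
\item each of $F^0$, $F^1$ is contained in a cylinder of length $\nu(\varphi)$;
\item $|\varphi(x)-\varphi(y)|>\eta$ for all $x\in F^0$ and $y\in F^1$.
\end{itemize}
This set is hereditary. In the next lemma quickness is used to copy an entire system of splittings from a small ball into one sector of an annulus around it.

\begin{lemma}
\label{rank}
Suppose that $\Phi$ is $\I$-quick for some ideal $\I$ and $\eps$-detects the annuli. Then $\{B_j\}\in\Delta^\alpha_{\cS(\eta,\nu,j)}\cA$ for all $\alpha<\omega_1$, $0<\eta<\eps$, $\nu:\Phi\to\omega$ and $j\in\omega$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all $\eta$, $\nu$ and $j$ at once. The zero and limit cases are clear. Assume the statement for $\alpha$, and fix $\eta$, $\nu$ and $j$. Choose $\delta>0$ with $\eta'=\eta+4\delta<\eps$. By uniform continuity there is $\nu'\geq\nu$ such that each $\varphi\in\Phi$ has oscillation at most $\delta$ on every cylinder of length $\nu'(\varphi)$.

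By Proposition \ref{windows} there is $i\geq j$ such that $\frac{1}{i+1}\leq\delta$ and $\{1,\ldots,m_i\}$ is not covered by $2N(\alpha)$ sets of the form $J_i(\varphi,x)$. Write $s_k$ for $s_{i,k}$. For $1\leq k\leq m_i$ pick $\psi_k\in\Phi$ with $|\psi_k(s_k(\zero))-\psi_k(\zero)|\geq\eps$. Take $j'>i$ with $j'\geq\nu'(\psi_k)$ for all these $k$. The sets $B_{j'}$ and $s_k[B_{j'}]$ are cylinders of length $j'$ contained in $B_j$, and $\eps-2\delta>\eta$. Hence
\begin{equation}
\label{first}
(\psi_k,B_{j'},s_k[B_{j'}])\in\cS(\eta,\nu,j)\qquad\text{for all }1\leq k\leq m_i.
\end{equation}

Let $\cR_k$ be the hereditary set of all $(\varphi,F^0,F^1)\in\cS(\eta,\nu,j)$ for which also $(\varphi,s_k[F^0],s_k[F^1])\in\cS(\eta,\nu,j)$. Let $Q$ be the finite family of all sets
\begin{equation}
\label{colour}
\{1,\ldots,m_i\}\setminus\big(J_i(\varphi,x)\cup J_i(\varphi,y)\big),\qquad \varphi\in\Phi,\ x,y\in B_{i+1}.
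\end{equation}
By the choice of $i$, any $N(\alpha)$ members of $Q$ have a common element. For $q\in Q$ put $\cS_q=\bigcap_{k\in q}\cR_k$. We claim that
$$\cS(\eta',\nu',j')\subseteq\bigcup_{q\in Q}\cS_q.$$
Indeed, let $(\varphi,F^0,F^1)\in\cS(\eta',\nu',j')$. This triple clearly belongs to $\cS(\eta,\nu,j)$. Pick $x\in F^0$ and $y\in F^1$, let $q$ be the set \eqref{colour}, and let $k\in q$. Each of the sets $s_k[F^0]$, $s_k[F^1]$ lies in $B_i\subseteq B_j$ and in a cylinder of length $\nu'(\varphi)$. For $x'\in F^0$ we therefore have
$$|\varphi(s_k(x'))-\varphi(x)|\leq|\varphi(s_k(x'))-\varphi(s_k(x))|+|\varphi(s_k(x))-\varphi(x)|\leq2\delta.$$
Likewise, $|\varphi(s_k(y'))-\varphi(y)|\leq2\delta$ for $y'\in F^1$. Hence $|\varphi(s_k(x'))-\varphi(s_k(y'))|>\eta'-4\delta=\eta$. So the triple belongs to $\cR_k$, and the claim follows.

By the inductive hypothesis, $\{B_{j'}\}\in\Delta^\alpha_{\cS(\eta',\nu',j')}\cA$. The claim and Lemma \ref{degree} show that at most $N(\alpha)$ of the sets $\cS_q$ suffice for this. Let $k$ be a common element of the corresponding sets $q$. Then
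$$\{B_{j'}\}\in\Delta^\alpha_{\cR_k}\cA.$$
For a plain family $\fE$ put $\fE^+=\fE\cup\{s_k[E]:\ E\in\fE\}$. If $\fF$ $\cR_k$-splits $\fE$, then $\fF^+$ $\cS(\eta,\nu,j)$-splits $\fE^+$, with the same function as a witness. By induction on $\xi$, it follows that $\fE\in\Delta^\xi_{\cR_k}\cA$ implies $\fE^+\in\Delta^\xi_{\cS(\eta,\nu,j)}\cA$. In particular,
$$\{B_{j'},s_k[B_{j'}]\}\in\Delta^\alpha_{\cS(\eta,\nu,j)}\cA.$$
By \eqref{first}, this family splits $\{B_j\}$. Thus $\{B_j\}\in\Delta^{\alpha+1}_{\cS(\eta,\nu,j)}\cA$.
\end{proof}

\begin{lemma}
\label{divergent}
If $\Phi$ is $\I$-quick for some ideal $\I$ and $\eps$-detects the annuli for some $\eps>0$, then $\Phi$ contains a sequence with no pointwise convergent subsequence.
\end{lemma}

\begin{proof}
Choose $\nu$ so that each $\varphi\in\Phi$ has oscillation at most $\eps/8$ on every cylinder of length $\nu(\varphi)$. Put $\cS=\cS(\eps/2,\nu,0)$. The space $\Omega$ has only countably many clopen sets, so $\cA$ is countable. Hence $\Delta^{\alpha+1}_\cS\cA=\Delta^\alpha_\cS\cA$ for some $\alpha<\omega_1$. Every member of this class is split by a member of the same class, and by Lemma \ref{rank} the class contains $\{\Omega\}$. Consequently, there are $\varphi_n\in\Phi$, $n\in\omega$, and nonempty clopen sets $F_w$, $w\in2^{<\omega}$, such that
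$$F_{w0}\cup F_{w1}\subseteq F_w\quad\text{and}\quad(\varphi_{|w|},F_{w0},F_{w1})\in\cS\qquad\text{for all }w.$$

Fix $n_0<n_1<\ldots$. We choose words $w_r$ of length $n_r+1$, each extending the previous one, starting with an arbitrary $w_0$. Given $w_r$, the values of $\varphi_{n_r}$ on $F_{w_r}$ lie in an interval $I$ of length $\eps/8$. Extend $w_r$ to a word $w$ of length $n_{r+1}$. On at least one of the sets $F_{w0}$, $F_{w1}$ all values of $\varphi_{n_{r+1}}$ are at distance at least $\eps/8$ from $I$. Otherwise $\varphi_{n_{r+1}}$ would take values differing by less than $3\eps/8$ at a point of $F_{w0}$ and a point of $F_{w1}$. Let $w_{r+1}$ be the corresponding word.

By compactness there is $x\in\bigcap_rF_{w_r}$. We have $|\varphi_{n_{r+1}}(x)-\varphi_{n_r}(x)|\geq\eps/8$ for all $r$, so $(\varphi_{n_r})$ does not converge at $x$.
\end{proof}

The answer to Question \ref{Q} now follows.

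\begin{theorem}
\label{main}
If $K$ is a separable Rosenthal compactum, then $C_p(K)$ is SLD. In particular, $K$ has the Namioka property, and the norm, weak and pointwise topologies of $C(K)$ have the same Borel sets.
\end{theorem}

\begin{proof}
Suppose that $C_p(K)$ is not SLD, and fix a countable dense set $D\subseteq K$. By (F2), Lemma \ref{extraction} applies for some $\eps>0$. Let $Y$ and $\Phi=\{\varphi_d:\ d\in D\}$ be as in that lemma. By Lemma \ref{divergent} there are $d_n\in D$ such that $(\varphi_{d_n})$ has no pointwise convergent subsequence. On the other hand, by (F1) some subsequence $(d_{n_r})$ converges to a point $p\in K$. Each $Y(x)$ is continuous on $K$, so
$$\varphi_{d_{n_r}}(x)=Y(x)(d_{n_r})\to Y(x)(p)\qquad\text{for every }x\in\Omega,$$
a contradiction. The remaining assertions follow from Proposition \ref{consequences}, as the weak topology lies between the other two.
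\end{proof}

\section{Concluding remarks}

By the example of \cite{Todorcevic}, separability cannot be omitted in Theorem \ref{main}. The theorem extends to all continuous images $L$ of separable Rosenthal compacta, because $C(L)$ embeds into $C(K)$ by an isometry which is a $\tau_p$-homeomorphism onto its range. It applies, for instance, to the weak$^*$ compact unit ball of $X^{**}$ for every separable Banach space $X$ not containing $\ell_1$ (see \cite{OR}). By \cite{Bouziad2}, it also gives the Namioka property for arbitrary products of separable Rosenthal compacta.

The ideal in Lemma \ref{extraction} can be taken to be $F_\sigma$. Indeed, consider all $S\subseteq\Lambda$ for which there is $N$ such that, for every $i\geq N$, the set $\{k:\ (i,k)\in S\}$ is covered by $N$ sets of the form $J_i(\varphi,x)$. By Proposition \ref{windows} they form an $F_\sigma$ ideal, and $\Phi$ is quick with respect to it. The proof gives no further information on this ideal. We only know that a bounded number of jump sets can be avoided at once, while a system of splittings of infinite length involves infinitely many of them. This is why Lemma \ref{degree} is needed.

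Finally, we have not constructed any norm. SLD of $C_p(K)$ is necessary for the existence of an equivalent $\tau_p$-lower semicontinuous LUR norm on $C(K)$. Theorem \ref{main} verifies this condition for all separable Rosenthal compacta, but we make no claim about renormings here.

\end{document}
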